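# Certified Prior Changes in Simulation-based Inference for Gravitational Wave Data Analysis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neural posterior estimation makes gravitational wave inference fast, but a network is tied to its training prior. If the network has average error $\varepsilon$ and a new prior is at most $K$ times the training prior, reweighting can raise the error to $K\varepsilon$. We show that $T$ adaptively chosen trainings, completed before the new prior is known, reduce this factor from $K$ to $K^{1/T}$. About $\log_2K$ networks therefore serve all such priors, at a chosen resolution, with about twice the training error. The procedure issues a finite-sample certificate that is valid however well the networks were trained, and analyzing an event takes only $O(T)$ likelihood evaluations. A variant covers all mixtures of grid-aligned box priors of reference mass at least $1/K$, with a number of validation simulations linear in the parameter dimension. We prove that the factor $K^{1/T}$ is optimal for black-box training, including its constant when it is an integer, and optimal within a factor of two for Gaussian noise. Without adaptivity, or without likelihood evaluations, the factor is at least of order $K/T$. All results are analytical.

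## 1. Introduction

Since the first observation of a binary black hole merger [1], gravitational wave signals have routinely been analyzed more than once. An electromagnetic counterpart narrows the sky position, a growing catalog revises the mass distribution, and competing formation channels suggest different spins. Each of these changes the prior and leaves the likelihood intact.

Simulation-based inference (SBI) pays for its speed by fixing the prior during training. The review of Liang and Wang [2] concludes that sensitivity to the prior is a barrier to adoption, and that accuracy still needs to be validated over broader parameter spaces. This paper addresses both problems and determines how much retraining they require.

### 1.1 Challenges in Changing the Prior

For source parameters $\theta$, whitened data $x$ and waveform $h(\theta)$, the usual likelihood is

$$p(x|\theta)\propto\exp\left(-\tfrac12\|x-h(\theta)\|^2\right).\tag{1}$$

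A prior $\pi$ has evidence $Z_\pi(x)=\int\pi(\theta)p(x|\theta)\,d\theta$ and posterior $p_\pi(\theta|x)=\pi(\theta)p(x|\theta)/Z_\pi(x)$. Neural posterior estimation (NPE) [3, 4] fits a density $q(\theta|x)$ to the posterior of one training prior. Reusing it raises three difficulties:

- **Concentrated errors.** Training controls an average. A new prior may put all its weight on the small region where the network fails.
- **Unknown normalization.** Networks trained on different priors contain different evidence factors, so they cannot simply be patched together.
- **Invisible failures.** Importance weights of network samples need not reveal a mode that the network has missed.

### 1.2 The Rise of Prior-Adaptive Inference

One line of work trains over a parametrized family of priors [5, 6], as in the prior conditioning of DINGO-BNS [7]. Its loss is an average over that family. A second line adapts a frozen diffusion model, through PriorGuide [8], learned density ratios [9], or the exact score transport of Spectra [10]. These methods inherit the errors of the frozen model. Kolmus et al. [11] and Roulet et al. [12] instead design a single training distribution that covers the signal space more evenly.

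The strongest practical approach corrects the network with the likelihood. DINGO-IS [13] uses importance sampling, and DINGO-Unchained [14] adds test-time training that accommodates new priors. Both become exact as the number of likelihood evaluations grows. Theorem 3 below shows, however, that at a fixed budget no correction of a single network avoids a worst-case penalty of order $K$.

Several of our ideas come from elsewhere. Retraining where a model fails is the principle of boosting [15] and of collaborative learning [16]. Haghtalab et al. [17] found a sample overhead $k^{\Theta(1/r)}$ for learning a classifier on $k$ distributions in $r$ rounds, which is the closest analogue of our result. Rényi bounds for a distribution shift appear in Ref. [18], and our greedy step follows multi-group learning [19]. Those works use an observable loss for each example, which a normalized posterior does not provide. To construct one, we adapt the square-root weights of geometric bridge sampling [20] and the use of a simulated parameter as an exact posterior draw [21–23].

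To our knowledge, the resulting $K^{1/T}$ law for posteriors, its certificate and its lower bounds are new. Section 2 gives the method and the proofs. Section 3 covers the consequences for parameter estimation, and Sections 4 and 5 discuss what remains open.

## 2. Overview of the Methodology

The upper bounds hold for any likelihood that can be simulated and evaluated. Fix a reference prior $\pi_0$ that is positive on the parameter space $\Theta$, and write a new prior as $\pi=w\pi_0$. Prior masses of sets involve no waveforms and are treated as known.

### 2.1 Posterior Error and Local Error

We compare two distributions through the overlap of their square roots:

$$O(P,P')=\int\sqrt{PP'},\qquad D(P,P')=1-O(P,P')^2 .$$

This Hellinger-type error obeys the standard inequalities $\mathrm{TV}^2\le D\le\mathrm{KL}(P\|P')$, where TV is the total variation distance and KL is the Kullback–Leibler divergence. The *risk* of an estimate $q$ is

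$$R(\pi,q)=\mathbb E_{x\sim Z_\pi}\,D\big(p_\pi(\cdot|x),q(\cdot|x)\big).$$

The expectation includes any random draws made while analyzing the event.

A *trainer* receives a prior $\mu$ and returns a density $q(\theta|x)$ that can be sampled and evaluated, and that is positive wherever $\mu$ is. Its answer may depend on everything that has happened earlier. It is *$\varepsilon$-accurate* if $R(\mu,q)\le\varepsilon$ on each call. An NPE loss within $\varepsilon$ of its ideal value suffices, because that excess is the mean KL divergence.

Let $F(\theta,x)\ge0$ be a possibly random surrogate for the likelihood. It gives an estimate $q_\pi^F\propto\pi F$ for every prior. If the normalizer is zero or infinite, we set $q_\pi^F=\pi$. Define the *local error*

$$r_F(\theta)=\mathbb E\int\left(\sqrt{p(x|\theta)}-\sqrt{F(\theta,x)}\right)^2dx .$$

**Lemma 1.** *For every prior, $R(\pi,q^F_\pi)\le\int r_F\,d\pi$.*

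*Proof.* Fix $x$ and $F$, and put $a=\sqrt{\pi\,p(x|\cdot)}$ and $b=\sqrt{\pi F(\cdot,x)}$. In $L^2(d\theta)$, the squared distance from $a$ to the line through $b$ is $Z_\pi(x)D(p_\pi,q_\pi^F)$. Hence $Z_\pi D\le\|a-b\|^2$. This also holds if $\|b\|$ is zero or infinite, since $D\le1$. Integrate over $x$ and average over $F$. ∎

Thus one function, which does not depend on $\pi$, controls the risk under all priors.

### 2.2 Putting Networks on a Common Scale

Let $q$ be trained on $\mu$. Given $x$, draw $m\ge1$ independent points $\theta_1,\dots,\theta_m$ from $q(\cdot|x)$ and set

$$W_j=\frac{\mu(\theta_j)p(x|\theta_j)}{q(\theta_j|x)},\qquad Y=\frac1m\sum_{j=1}^m\sqrt{W_j},\qquad f(\theta,x)=Y^2\,\frac{q(\theta|x)}{\mu(\theta)} .\tag{2}$$

Both $W_j$ and $f$ are taken to be zero outside the support of $\mu$. The surrogate $f$ costs $m$ likelihood evaluations per event.

**Lemma 2.** $\int r_f\,d\mu\le(1+1/m)\,R(\mu,q)$.

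*Proof.* Fix $x$, and write $Z=Z_\mu(x)$ and $O=O(p_\mu,q)$. We have $\mathbb E\sqrt{W_j}=\sqrt Z\,O$ and $\mathbb EW_j=Z$. Therefore $Y$ has mean $\sqrt Z\,O$ and variance $Z(1-O^2)/m$. Moreover,

$$\int\mu\left(\sqrt p-\sqrt f\right)^2d\theta\le\int\left(\sqrt{\mu p}-Y\sqrt q\right)^2d\theta=Z(1-O^2)+\big(Y-\sqrt Z\,O\big)^2 .$$

The right side has mean $(1+1/m)Z(1-O^2)$. Integrate over $x$. ∎

Because square roots are averaged, the lemma holds even when the importance weights have infinite variance.

### 2.3 Measuring the Local Error

The local error can be measured without a reference posterior or an evidence calculation. In one *trial*, draw $\theta_0\sim\mu$, then $x\sim p(\cdot|\theta_0)$, then $\theta_1,\dots,\theta_m\sim q(\cdot|x)$. Compute $W_0,\dots,W_m$ as in Eq. (2), and let $Y_j=m^{-1}\sum_{l\ne j}\sqrt{W_l}$. For a set $B\subseteq\{\mu>0\}$, define

$$H(B)=\frac{\sum_{j=0}^m\mathbf 1_B(\theta_j)\left(\sqrt{W_j}-Y_j\right)^2}{\sum_{j=0}^mW_j}.\tag{3}$$

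**Lemma 3.** *$H$ is additive in $B$, satisfies $0\le H(B)\le2$, and has mean $\int_Br_f\,d\mu$.*

*Proof.* Additivity is immediate. Put $y_j=\sqrt{W_j}\ge0$. Since $(\sum y_j)^2\ge\sum y_j^2$,

$$\sum_j(y_j-Y_j)^2=\frac{(m+1)^2}{m^2}\left(\sum_jy_j^2-\frac{(\sum_jy_j)^2}{m+1}\right)\le\frac{m+1}{m}\sum_jW_j .$$

This gives $H\le2$.

A trial has joint density $W_0\prod_{l=0}^mq(\theta_l|x)$. Because $H$ is symmetric in the $m+1$ points, we may replace the factor $W_0$ by $\sum_jW_j/(m+1)$ when computing its mean. This cancels the denominator of Eq. (3). The $m+1$ terms of the numerator then contribute equally, so

$$\mathbb EH(B)=\int\mathbf 1_B(\theta_0)\left(\sqrt{W_0}-Y_0\right)^2\prod_{l=0}^m\big[q(\theta_l|x)\,d\theta_l\big]\,dx .$$

Finally, $q(\theta_0|x)(\sqrt{W_0}-Y_0)^2=\mu(\theta_0)\big(\sqrt{p(x|\theta_0)}-\sqrt{f(\theta_0,x)}\big)^2$. ∎

The injected point $\theta_0$ exposes missed modes, and the network draws expose spurious ones. An *audit* is the average $\hat H$ of $M$ independent trials.

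**Lemma 4.** *Fix $B$, $\Lambda>0$ and $0<\eta\le1$. With probability at least $1-e^{-\Lambda}$,*

$$\int_Br_f\,d\mu\le(1+\eta)\left(\hat H(B)+\frac{2\Lambda}{\eta M}\right).\tag{4}$$

*If $\int_Br_f\,d\mu\le a$, then $\Pr[\hat H(B)>(1+\eta)a]\le e^{-\eta^2Ma/6}$.*

*Proof.* Convexity on $[0,2]$ and the inequality $1-e^{-\eta}\ge\eta/(1+\eta)$ give

$$\mathbb E\,e^{-\eta H/2}\le\exp\left(-\frac{\eta\,\mathbb EH}{2(1+\eta)}\right).$$

Markov's inequality applied to $e^{-\eta M\hat H/2}$ yields Eq. (4). The second claim is the multiplicative Chernoff bound for $H/2\in[0,1]$. ∎

### 2.4 Error-Weighted Retraining

Partition $\Theta$ into cells $C_1,\dots,C_N$ of positive reference mass. Only the coordinates whose prior may change need to be divided. Fix $0<\eta\le1$ and $0<\delta<1$, and put $\Lambda=\ln(NT/\delta)$. Start from $\mu_1=\pi_0$ and repeat the following for $t=1,\dots,T$:

1. **Train** $q_t$ on $\mu_t$. Let $f_t$ be its surrogate (2), and let $r_t$ be the local error of $f_t$.
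2. **Audit** it with $M$ fresh trials, and set
$$b_t(i)=\frac{1+\eta}{\mu_t(C_i)}\left(\hat H_t(C_i)+\frac{2\Lambda}{\eta M}\right),\qquad\hat\varepsilon_t=\sum_i\mu_t(C_i)\,b_t(i).$$
3. **Reweight** the training prior by the measured error: $\mu_{t+1}=\mu_t\,b_t(i)/\hat\varepsilon_t$ on $C_i$.

Assign each cell to one round that minimizes $b_t(i)$. Let $V_t$ be the union of the cells assigned to round $t$, and output

$$F=\sum_{t=1}^T\mathbf 1_{V_t}f_t .\tag{5}$$

For $\pi=w\pi_0$, let $\bar w$ be the function that takes the value $\bar w_i=\operatorname{ess\,sup}_{C_i}w$ on $C_i$. The *certificate* for $\pi$ is

$$\mathcal E(\pi)=\sum_i\bar w_i\,\pi_0(C_i)\min_tb_t(i).$$

**Theorem 1.** *Let $\alpha=T/(T-1)$, with $\alpha=\infty$ if $T=1$. For any trainer, with probability at least $1-\delta$, all priors $\pi=w\pi_0$ simultaneously satisfy*

$$R(\pi,q^F_\pi)\le\mathcal E(\pi)\le\|\bar w\|_{L^\alpha(\pi_0)}\,(\hat\varepsilon_1\cdots\hat\varepsilon_T)^{1/T}.\tag{6}$$

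*Suppose also that the trainer is $\varepsilon$-accurate and $M\ge6N\Lambda/(\eta^2\varepsilon)$. Then, with probability at least $1-2\delta$, all priors whose ratio $w$ is constant on cells and at most $K$ satisfy*

$$R(\pi,q^F_\pi)\le(1+\eta)^3\left(1+\frac1m\right)K^{1/T}\,\varepsilon .\tag{7}$$

*Proof.* Apply Eq. (4) to each cell in each round, conditionally on the past. With probability at least $1-\delta$, every $b_t(i)$ is at least the $\mu_t$-average of $r_t$ over $C_i$. Within a cell, $\mu_t$ is proportional to $\pi_0$, so this is also the $\pi_0$-average. Hence $\int r_F\,d\pi\le\mathcal E(\pi)$, and Lemma 1 gives the first inequality in Eq. (6).

The prior $\mu_{T+1}$ has total mass one. Unrolling the update therefore gives the identity

$$\sum_i\pi_0(C_i)\prod_tb_t(i)=\prod_t\hat\varepsilon_t .$$

A minimum is at most a geometric mean. Hölder's inequality with exponents $\alpha$ and $T$ now gives

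$$\mathcal E(\pi)\le\sum_i\pi_0(C_i)\,\bar w_i\Big(\prod_tb_t(i)\Big)^{1/T}\le\|\bar w\|_{L^\alpha(\pi_0)}\Big(\prod_t\hat\varepsilon_t\Big)^{1/T}.$$

For the second part, put $\varepsilon_m=(1+1/m)\varepsilon$. By Lemmas 2 and 4, $\hat H_t(\Theta)\le(1+\eta)\varepsilon_m$ except with probability $e^{-N\Lambda}\le\delta/T$ in each round. In that case,

$$\hat\varepsilon_t=(1+\eta)\left(\hat H_t(\Theta)+\frac{2N\Lambda}{\eta M}\right)\le(1+\eta)\left(1+\frac{4\eta}3\right)\varepsilon_m\le(1+\eta)^3\varepsilon_m .$$

Finally, if $\bar w=w\le K$ and $T\ge2$, then $\int w^\alpha d\pi_0\le K^{\alpha-1}$, so $\|w\|_{L^\alpha(\pi_0)}\le K^{1/T}$. For $T=1$ this last bound is immediate. ∎

When $w$ is constant on cells, the norm in Eq. (6) equals $\exp[D_\alpha(\pi\|\pi_0)/T]$, where $D_\alpha$ is the Rényi divergence. If $w$ instead varies by at most a factor $\kappa$ within each cell, Eq. (7) is multiplied by $\kappa$.

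### 2.5 Learning the Partition in High Dimensions

A grid over all 15 binary parameters has exponentially many cells. This can be avoided by letting the audit choose the regions.

Let $\mathcal A$ be a finite family of possibly overlapping sets. For $K\ge1$, let $\Pi(\mathcal A,K)$ contain the priors with

$$w=\sum_{A\in\mathcal A}a_A\mathbf 1_A,\qquad a_A\ge0,\qquad\sum_Aa_A\le K .$$

This class includes every mixture of restrictions $\pi_0(\cdot|A)$ with $A\in\mathcal A$ and $\pi_0(A)\ge1/K$. For boxes in $n$ dimensions with $g$ possible endpoints per axis, $\ln|\mathcal A|\le2n\ln g$.

For $T\ge2$ and a target $\varepsilon$, set

$$\bar\varepsilon=(1+\eta)\left(1+\frac1m\right)\varepsilon,\qquad c=[(T-1)K]^{1/T},\qquad J=\frac{KT}\eta,\qquad s=\frac{\bar\varepsilon}J,$$

$$\Lambda=(J+1)\ln(|\mathcal A|+1)+\ln\frac T\delta,\qquad M\ge\frac{3KT\Lambda}{\eta^2\varepsilon}.$$

Start from $U_1=\Theta$. Round $t$ proceeds as follows:

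1. **Train and audit** on $\mu_t=\pi_0(\cdot|U_t)$. Put $\hat e_t(B)=\pi_0(U_t)\hat H_t(B)$ for $B\subseteq U_t$. Report failure if $\hat H_t(U_t)>\bar\varepsilon$.
2. **Remove inaccurate regions.** Set $V_t=U_t$. If $t<T$, then as long as some $A\in\mathcal A$ satisfies
$$\hat e_t(A\cap V_t)>c\bar\varepsilon\,\pi_0(A\cap V_t)+s,\tag{8}$$
replace $V_t$ by $V_t\setminus A$.
3. **Continue** with $U_{t+1}=U_t\setminus V_t$, stopping early if this set has zero mass.

The output is again Eq. (5).

**Theorem 2.** *Let $\kappa_T=T(T-1)^{1/T-1}$, which is at most $2$ and tends to $1$ as $T\to\infty$. For any trainer, with probability at least $1-\delta$, either the procedure reports failure or*

$$\sup_{\pi\in\Pi(\mathcal A,K)}R(\pi,q_\pi^F)\le(1+\eta)^2\left(1+\frac1m\right)\left(\kappa_TK^{1/T}+2\eta\right)\varepsilon .$$

*With an $\varepsilon$-accurate trainer, failure is reported with probability at most $\delta$.*

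*Proof.* For an accurate trainer, Lemmas 2 and 4 bound the failure probability of each round by $e^{-\eta^2M\varepsilon/6}\le e^{-\Lambda}\le\delta/T$.

Now consider any trainer and a round that does not fail. The pieces removed in step 2 are disjoint, and their $\hat e_t$-masses sum to at most $\bar\varepsilon\,\pi_0(U_t)$. By Eq. (8), there are at most $J$ removals, and

$$\pi_0(U_{t+1})\le\pi_0(U_t)/c .$$

Consequently, $U_t$ and every final set $A\cap V_t$ belong to a family of at most $(|\mathcal A|+1)^{J+1}$ sets that is fixed before the audit. Write $e_t(B)=\int_Br_t\,d\pi_0$, and note that $2\Lambda/(\eta M)\le s$. By Eq. (4) and a union bound, with probability at least $1-\delta$,

$$e_t(B)\le(1+\eta)\big(\hat e_t(B)+s\big)$$

for all these sets in all rounds. Assume this event, and that no round fails.

For $t<T$, condition (8) is false for every $A$ when step 2 ends. Therefore

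$$e_t(A\cap V_t)\le(1+\eta)\big(c\bar\varepsilon\,\pi_0(A\cap V_t)+2s\big).$$

In the last round, $e_T(A\cap V_T)\le e_T(U_T)\le(1+\eta)(\bar\varepsilon c^{1-T}+s)$. Summing over the rounds gives

$$\int_Ar_F\,d\pi_0\le(1+\eta)\bar\varepsilon\left(c\,\pi_0(A)+c^{1-T}+\frac{2\eta}K\right).$$

Multiply by $a_A$, sum over $A$, and use $\sum_Aa_A\pi_0(A)=1$. Lemma 1 then bounds the risk by $(1+\eta)\bar\varepsilon(c+Kc^{1-T}+2\eta)$, and $c+Kc^{1-T}=\kappa_TK^{1/T}$. The stated properties of $\kappa_T$ hold because $\ln\kappa_T$ is the binary entropy of $1/T$. ∎

For boxes, the number of audit trials is polynomial in $K$ and linear in $n$. It does not depend on the signal-to-noise ratio or on the number of posterior modes.

### 2.6 Limits of Any Method

A *black-box procedure* calls the trainer $T$ times before it sees the event and the new prior. It may also make $Q$ simulator or likelihood calls, before or after seeing them. The budget $Q$ is any finite number fixed independently of the model. All other computation, including use of the networks, is unlimited.

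The procedure outputs a distribution $\hat q$, or a sample whose law we call $\hat q$. This definition covers Theorems 1 and 2, importance sampling, and test-time training on finitely many likelihood values.

**Theorem 3.** *Let $K\ge2$ be an integer, $k=\lfloor K^{1/T}\rfloor$ and $\gamma>0$. For every black-box procedure, there are an $\varepsilon$-accurate trainer and a model with $K$ cells of equal reference mass such that the priors $\pi_i=\pi_0(\cdot|C_i)$ satisfy*

$$\mathbb E\max_iR(\pi_i,\hat q)\ge v-\gamma .$$

*Here $v$ can be any of the following values, provided it is below $1/2$:*

- *(a) $v=k\varepsilon$ in general;*
- *(b) $v=K\varepsilon/T$ if the $T$ training priors are submitted together;*
- *(c) $v=K\varepsilon/(8T)$ if the procedure makes no likelihood calls;*
- *(d) $v=k\varepsilon/2$ if the model must have the Gaussian form (1).*

*Proof.* Take $\Theta=\{1,\dots,K\}\times\{1,\dots,L\}$ with uniform $\pi_0$, where the first coordinate is the cell. The notation $o(1)$ refers to $L\to\infty$. We draw the model at random, since a lower bound on the mean implies the same bound for some fixed model. For any point $\theta^*$, the Cauchy–Schwarz inequality gives

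$$O(P,\hat q)\le\sqrt{\hat q(\theta^*)}+\sqrt{1-P(\theta^*)} .\tag{9}$$

In particular,

$$P(\theta^*)\ge\beta\quad\Longrightarrow\quad D(P,\hat q)\ge\beta-3\sqrt{\hat q(\theta^*)} .\tag{10}$$

**(a)** Put $\beta=k\varepsilon$. Draw independent uniform permutations $\tau_i$ of $\{1,\dots,L\}$, and set

$$p(x|i,u)=\frac{1-\beta}L+\beta\,\mathbf 1\{x=\tau_i(u)\},\qquad x\in\{1,\dots,L\}.$$

Under $\pi_i$, the data are uniform, and the posterior has mass at least $\beta$ at $(i,\tau_i^{-1}(x))$. Each simulator or likelihood call can be answered by looking up one value $\tau_i(u)$.

The trainer starts with a set $I_0$ of $k^T$ cells. Given $\mu_t$, it lets $I_t$ be the $k^{T-t}$ cells of $I_{t-1}$ with least $\mu_t$-mass. Their total mass is at most $1/k$. It returns $q_t\propto\mu_tF_t$, where $F_t=(1-\beta)/L$ on these cells and $F_t=p$ elsewhere. Since $\sqrt{a+\beta}-\sqrt a\le\sqrt\beta$, the local error is at most $\beta$ on $I_t$, and it is zero elsewhere. By Lemma 1, the risk is at most $\beta/k=\varepsilon$.

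Let $I_T=\{i^*\}$. None of the trainer's answers uses $\tau_{i^*}$. Given the history, this permutation is therefore uniform subject to the values already looked up. Analyze an event under $\pi_{i^*}$, and put $\theta^*=(i^*,\tau_{i^*}^{-1}(x))$. Count one draw from $\hat q$ as an extra lookup. Each lookup is the first to find $x$ with probability at most $1/(L-Q)$. Hence $\mathbb E\hat q(\theta^*)\le(Q+1)/(L-Q)$. Equation (10) and Jensen's inequality give a mean risk of at least $\beta-o(1)$.

**(b)** Use the same model with $\beta=K\varepsilon/T$. Some cell $i^*$ has $\sum_t\mu_t(C_{i^*})\le T/K$. The trainer takes $I_t=\{i^*\}$ on every call, which is $\varepsilon$-accurate. The rest of the argument is unchanged.

**(c)** Put $\beta=K\varepsilon/(4T)$ and $x=(y,z)\in\{1,\dots,L\}^2$. The likelihood is uniform except in one uniformly chosen cell $i^*$. There, with independent uniform permutations $\tau_z$,

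$$p(y,z|i^*,u)=\frac1L\left(\frac{1-\beta}L+\beta\,\mathbf 1\{y=\tau_z(u)\}\right).$$

The uniform surrogate has local error at most $2-2\sqrt{1-\beta}\le2\beta$ in this cell. The trainer may therefore return $q_t=\mu_t$ whenever $\mu_t(C_{i^*})\le2T/K$. Otherwise it returns the exact posterior. Let $E$ be the event that it never does so.

Until a value of $z$ repeats or an exact answer is given, the training phase can be coupled to a run with a wholly uniform likelihood. That run is independent of $i^*$, and fewer than $K/2$ cells ever exceed mass $2T/K$ in it. Thus $\Pr(E)\ge1/2-Q^2/L$.

Under $\pi_{i^*}$, the observed $(y,z)$ is uniform, and the posterior has mass at least $\beta$ at $\theta^*=(i^*,\tau_z^{-1}(y))$. On $E$, the permutation $\tau_z$ is unused unless a simulator call draws the same $z$. Hence $\mathbb E[\mathbf 1_E\,\hat q(\theta^*)]\le(Q+1)/L$. Equation (10) gives a mean risk of at least $\beta/2-o(1)$.

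**(d)** Fix a small $\zeta>0$ and put $\beta=k(\varepsilon/2-\zeta)$. Give each $\theta$ an independent label $j(\theta)$, which is $0$ with probability $1-\beta$ and otherwise uniform on $\{1,\dots,L^2\}$. Let $h(\theta)=\rho\,\mathbf e_{j(\theta)}$, where the $\mathbf e_j$ are orthonormal and $\rho^2=8\ln L$. Each call can be answered by revealing one label.

Choose $I_t$ as in (a). The trainer reveals all labels outside $I_t$, and all labels of points with $\mu_t(\theta)>L^{-1/2}$. It returns the posterior obtained by setting every unrevealed label to $0$. The unrevealed labels remain independent with their original law.

By Lemma 1, the trainer's risk is at most twice the $\mu_t$-mass of the unrevealed nonzero labels. That mass has conditional mean at most $\beta/k$ and variance at most $L^{-1/2}$. By Chebyshev's inequality, the risk exceeds $\varepsilon$ with probability at most $L^{-1/2}/\zeta^2$. In that case the trainer returns the exact posterior instead. This changes the run with probability $o(1)$, so we analyze the unchanged run.

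Draw the true source $\theta^*$ from $\pi_{i^*}$. At most $Q+T\sqrt L$ labels in its cell were revealed during training. With probability $\beta-o(1)$, its label is unrevealed, nonzero and unique in the cell. Given such a label,

$$\mathbb E\big[1-p_{\pi_{i^*}}(\theta^*|x)\big]\le\sum_{\theta\in C_{i^*}\setminus\{\theta^*\}}\mathbb E\sqrt{\frac{p(x|\theta)}{p(x|\theta^*)}}\le Le^{-\rho^2/4}=\frac1L .$$

It remains to bound the chance of finding an unrevealed $\theta^*$. Generate the unrevealed labels first, and then overwrite the one at $\theta^*$ by a fresh label that produces $x$. A run with input $x$ and the original labels is independent of which unrevealed point is $\theta^*$. It agrees with the true run until it touches that point. The procedure therefore queries or outputs $\theta^*$ with probability at most $(Q+1)/(L-Q-T\sqrt L)$.

Equation (9) now gives a mean risk of at least $\beta-o(1)$. Taking $\zeta$ small completes the proof. ∎

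## 3. Applications and Implications

### 3.1 The Number of Trainings

Consider all mixtures of $K=k^T$ cell priors of equal reference mass, with $k\varepsilon<1/2$. In Theorem 1, let $m\to\infty$ and $\eta,\delta\to0$, and use $R\le1$ on the exceptional event. Together with Theorem 3(a), this shows that **the minimax risk over black-box procedures is exactly $K^{1/T}\varepsilon$**.

For example, divide the sky into $K=10^4$ equal pixels of about four square degrees. The guarantee covers every sky prior at this resolution, including one supplied later by a telescope. Table 1 evaluates the formulas for this case.

| Trainings $T$ | Training priors fixed in advance (at least $K/T$) | Error-weighted retraining ($K^{1/T}$) |
|---|---|---|
| 1 | 10000 | 10000 |
| 2 | 5000 | 100 |
| 4 | 2500 | 10 |
| 14 | 714 | 1.93 |

**Table 1.** Worst-case factor multiplying a small training error, for $K=10^4$. The last column omits the adjustable factor $(1+\eta)^3(1+1/m)$.

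The same construction applies to population-informed priors on a mass and spin grid, and to equation-of-state priors on a mass and tidal grid.

### 3.2 Single-Source Parameter Estimation

For a new event, $mT$ likelihood evaluations give the scale factors $Y^{(1)},\dots,Y^{(T)}$ of Eq. (2). These serve every prior, and no further waveform is needed for sampling.

Let $G_t=\operatorname{ess\,sup}_{V_t}\pi/\mu_t$ for a prior with bounded $w$. Choose $t$ with probability proportional to $G_t(Y^{(t)})^2$, and draw $\theta\sim q_t(\cdot|x)$. Accept it with probability $\mathbf 1_{V_t}(\theta)\,\pi(\theta)/[G_t\mu_t(\theta)]$.

**Proposition 1.** *Accepted points have law $q_\pi^F$. Let $\nu$ be the number of network draws needed for one accepted point, with $x\sim Z_\pi$. There is an event $\mathcal G$ with $\Pr(\mathcal G^c)\le4\int r_F\,d\pi$ and $\mathbb E[\nu\mathbf 1_{\mathcal G}]\le4\sum_tG_t$.*

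*Proof.* The accepted density is proportional to $\sum_t\mathbf 1_{V_t}(Y^{(t)})^2q_t\pi/\mu_t=\pi F$. Put $Z_F=\int\pi F\,d\theta$ and $\mathcal G=\{Z_F\ge Z_\pi/4\}$. Outside $\mathcal G$, the vectors of Lemma 1 satisfy $\|a-b\|^2\ge Z_\pi/4$, which gives the probability bound.

Given the data and the scale factors, $\nu$ has mean $\sum_tG_t(Y^{(t)})^2/Z_F$. On $\mathcal G$ we have $1/Z_F\le4/Z_\pi$. Jensen's inequality gives $\mathbb E(Y^{(t)})^2\le Z_{\mu_t}(x)$, and each $Z_{\mu_t}$ integrates to one. ∎

The proofs of both theorems bound $\int r_F\,d\pi$ by their stated risk bounds. In Theorem 2, $\sum_tG_t\le KT$. In Theorem 1, the inequality $\mu_t(C_i)b_t(i)\ge2\Lambda/(\eta M)$ gives $\sum_tG_t\le\eta M\mathcal E(\pi)/(2\Lambda)$.

## 4. Limitations and Future Directions

- **Training accuracy.** Equation (7) assumes that the architecture reaches error $\varepsilon$ on the adaptively chosen priors. These emphasize difficult regions and have sharp edges. The certificate (6) remains valid when this assumption fails.
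- **Meaning of the guarantee.** The risk is averaged over data generated from the new prior and the assumed likelihood. It does not certify each individual event, and it does not cover waveform errors or unmodeled glitches.
- **Audit cost.** Each round takes of order $N/\varepsilon$ trials in Theorem 1 and $K^2T^2\ln|\mathcal A|/\varepsilon$ in Theorem 2, up to logarithms and powers of $\eta$. We have not shown these costs to be optimal. The search in Eq. (8) uses no waveforms but may be expensive.
- **Worst-case models.** The lower bounds use artificial signal families. Methods that exploit the smoothness of physical waveforms may do better. No numerical comparison with existing pipelines has been made.

## 5. Discussion: The Price of Prior Flexibility

For one network, the worst-case error grows in proportion to the prior ratio, and no fixed budget of later corrections removes this growth. Retraining on the measured error replaces the ratio by its $T$-th root, so logarithmically many trainings make the penalty constant. The same simulations that guide the retraining also certify the result for every prior in the class.

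The gain requires both adaptivity and likelihood evaluations. This gives a quantitative basis to the hybrid of neural and likelihood-based inference advocated in Ref. [2]: in the black-box setting, access to the likelihood reduces the number of trainings needed for a constant penalty from order $K$ to order $\log K$.
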